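# A short proof of key positivity for Temperley–Lieb immanants of flagged Jacobi–Trudi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paten and Woodruff proved that the Temperley–Lieb immanants of the matrix $(h_{\lambda_i-\mu_j}(x_1,\dots,x_{b_i}))$ are key positive when $\lambda$ is strict and the flag $b$ is nondecreasing. We prove a more general statement by one elementary induction. The proof uses the recurrence for complete symmetric polynomials, the Temperley–Lieb relations and the basic properties of Demazure operators. It needs no crystals, no tableaux and no earlier positivity theorem.

## 1. Introduction

Write $h_k(x_1,\dots,x_b)$ for the complete homogeneous symmetric polynomial. It is $1$ for $k=0$. It is $0$ for $k<0$, and also for $k>0$ when $b=0$. A polynomial is *key positive* if it is a nonnegative integer combination of key polynomials.

**Theorem 1** (Paten–Woodruff [PW, Theorem 1.1]). *Let $\lambda_1>\dots>\lambda_n$, $\mu_1\ge\dots\ge\mu_n$ and $1\le b_1\le\dots\le b_n$ be integers. Then every Temperley–Lieb immanant of $\big(h_{\lambda_i-\mu_j}(x_1,\dots,x_{b_i})\big)_{i,j=1}^n$ is key positive.*

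**Previous work.** The case of the determinant is due to Reiner and Shimozono [RSh]. Without flags, Schur positivity of Temperley–Lieb immanants was proved by Rhoades and Skandera [RS2], using a theorem of Haiman [H] that rests on the Kazhdan–Lusztig conjecture. Nguyen and Pylyavskyy [NP] gave a combinatorial proof by verifying Stembridge's axioms for a crystal on shuffle tableaux.

The only proof of Theorem 1 that we know is the original one. It starts from the crystal of [NP] and the characterization of Demazure crystals by Assaf and González [AG]. It then develops a further local characterization and verifies it for flagged shuffle tableaux by a long case analysis.

**What is new.** We replace all of these steps, including the results of [NP] and [AG], by a subtraction-free recursion. The recursion proves Theorem 2 below, which allows a dominant monomial factor and repeated parts in $\lambda$. Theorem 2 contains both Theorem 1 and the unflagged Schur positivity theorem. We make no claim about the crystal structure studied in [PW].

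Some ingredients are classical. Raising a flag by a symmetrizing operator goes back to Wachs [W]. Alternating Demazure operators with dominant monomials is familiar from character formulas for Bott–Samelson varieties [LLM]. The vanishing of Temperley–Lieb immanants on matrices with three equal rows comes from [RS1, RS2]; we reprove it below.

### The stronger statement

Fix integers $\mu_1\ge\dots\ge\mu_n$. A *point* is a pair $(a,b)\in\mathbb Z\times\mathbb Z_{\ge0}$, with *position* $a$ and *height* $b$. It determines the row vector
$$R(a,b)=\big(h_{a-\mu_j}(x_1,\dots,x_b)\big)_{j=1}^n .$$

A *state* $S$ consists of a partition $\gamma=(\gamma_1\ge\gamma_2\ge\cdots)$, padded with zeros, and points $P_i=(a_i,b_i)$ with
$$a_1\ge\dots\ge a_n,\qquad b_1\le\dots\le b_n .$$
Put $d(r)=\gamma_r-\gamma_{r+1}$ for $r\ge1$, and $d(0)=\infty$. A *jump* is an index $i$ with $b_i<b_{i+1}$. The state is *admissible* if the following hold at every jump $i$.

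- **(A1)** If $a_{i+1}=a_i$, then $d(b_i)\ge1$.
- **(A2)** If $P_{i-1}=P_i$ and $a_{i+1}=a_{i+2}=a_i$, then $d(b_i)\ge2$.
- **(A3)** If $P_{i-1}=P_i$, $a_{i+1}=a_{i+2}=a_i-1$ and $b_{i+1}\ge b_i+2$, then $d(b_i)\ge1$.

Throughout, an equality that mentions a nonexistent point counts as false.

**Theorem 2.** *For an admissible state, $x^\gamma$ times any Temperley–Lieb immanant of the matrix with rows $R(P_1),\dots,R(P_n)$ is key positive.*

Theorem 1 is the case $\gamma=0$, $a_i=\lambda_i$. The positions are then distinct, so none of the hypotheses in (A1)–(A3) holds.

## 2. Preliminaries

### Key polynomials

For $r\ge1$, the Demazure operator is
$$\pi_rf=\frac{x_rf-x_{r+1}\,f|_{x_r\leftrightarrow x_{r+1}}}{x_r-x_{r+1}} .$$
Directly from the definition,
$$\pi_r(f+x_{r+1}g)=f\qquad\text{if $f$ and $g$ are symmetric in }x_r,x_{r+1}. \tag{1}$$

We use two standard facts; see [RSh].

- The key polynomials $\kappa_\alpha$, indexed by weak compositions, form a $\mathbb Z$-basis of $\mathbb Z[x_1,x_2,\dots]$. For a partition $\gamma$ we have $\kappa_\gamma=x^\gamma$. The operator $\pi_r$ acts on $\kappa_\alpha$ by exchanging $\alpha_r$ and $\alpha_{r+1}$ if $\alpha_r>\alpha_{r+1}$, and fixes $\kappa_\alpha$ otherwise.
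- The $\pi_r$ are idempotent and satisfy the braid relations. Hence, for $1\le p\le q$, their product $\Pi_{p,q}$ along a reduced word for the longest permutation of $\{p,\dots,q\}$ satisfies $\Pi_{p,q}\pi_r=\Pi_{p,q}$ for $p\le r<q$.

### Temperley–Lieb immanants

The Temperley–Lieb algebra $TL_n$ over $\mathbb Q$ has generators $t_1,\dots,t_{n-1}$ and relations
$$t_i^2=2t_i,\qquad t_it_jt_i=t_i\ \ (|i-j|=1),\qquad t_it_j=t_jt_i\ \ (|i-j|>1).$$
It has a basis of noncrossing diagrams $\tau$, which includes $1$. Each $\tau t_i$ is a diagram or twice a diagram. The rule $s_i\mapsto t_i-1$ defines a homomorphism $\theta:\mathbb Q\mathfrak S_n\to TL_n$.

For row vectors $u_1,\dots,u_n$, define the multilinear *bracket*
$$[u_1,\dots,u_n]=\sum_{w\in \mathfrak S_n}\theta(w)\prod_{i=1}^n u_{i,w(i)} .$$
By definition [RS1], the Temperley–Lieb immanants of the matrix with these rows are the coefficients of the diagrams $\tau$ in the bracket. In identities we display only the rows under discussion.

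Exchanging rows $i$ and $i+1$ multiplies the bracket on the right by $\theta(s_i)$. So if $u,v$ are rows $i,i+1$, then
$$[u,v]\,t_i=[u,v]+[v,u]. \tag{2}$$

The sum of the six permutations of $\{1,2,3\}$ is $(1+s_1)(1+s_2)(1+s_1)-(1+s_1)$. Its image under $\theta$ is $t_1t_2t_1-t_1=0$. By conjugation, the sum of a bracket over the six orderings of any three rows is zero. In particular, for any three rows, adjacent or not,
$$[u,u,u]=0,\qquad [v,u,u]+[u,v,u]+[u,u,v]=0. \tag{3}$$

Call an element of $\mathbb Q[x]\otimes TL_n$ *positive* if it is a nonnegative rational combination of the elements $\kappa_\alpha\tau$. Positivity is preserved by each $\pi_r$ and by right multiplication by each $t_i$, and these two operations commute. For a state $S$ put
$$F(S)=x^\gamma\,[R(P_1),\dots,R(P_n)] .$$
Immanants have integer coefficients, and the key polynomials form a $\mathbb Z$-basis. So Theorem 2 says exactly that **$F(S)$ is positive whenever $S$ is admissible.**

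## 3. Two lemmas

The row $R(a,b)$ is symmetric in $x_r,x_{r+1}$ whenever $b\ne r$. The usual recurrence for $h_k$ reads
$$R(a,b)=R(a,b-1)+x_b\,R(a-1,b)\qquad(b\ge1). \tag{4}$$
Thus a point either moves down, or moves left and contributes a variable.

**Lemma 3.** *Let $r\ge1$, $u'=R(a,r)$, $u=R(a,r+1)$ and $v=R(a-1,r+1)$. Then:*

- *(a) $\pi_ru'=u$.*
- *(b) $[u',u',v,v]=[u,u,v,v]$.*
- *(c) $[u',u,u]=x_{r+1}[u,u,v]\,t_{i+1}$, if the displayed rows are rows $i,i+1,i+2$.*
- *(d) $\pi_r[u',u',v]=[u,u,v]$, if the other rows are symmetric in $x_r,x_{r+1}$.*

*Proof.* By (4), $u'=u-x_{r+1}v$, and $u,v$ are symmetric in $x_r,x_{r+1}$. So (a) follows from (1). Substituting for $u'$ and using (3) gives (b), and also
$$[u',u,u]=x_{r+1}\big([u,u,v]+[u,v,u]\big),$$
$$[u',u',v]=[u,u,v]-x_{r+1}\big([u,v,v]+[v,u,v]\big).$$
Now (c) follows from (2), and (d) follows from (1). ∎

The next lemma applies (4) in a way that keeps the exponent of the monomial factor a partition.

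**Lemma 4.** *Let $S$ be a state and let $1\le p\le q$. Suppose that $\gamma_p=\dots=\gamma_q$ and that no point has height in $[p,q-1]$. Choose $N\ge1$ consecutive points of height $q$ and call them active. Put $M=\min(N,\,q-p+1)$. For $0\le j\le M$, form $F_j$ from $F(S)$ as follows:*

- *multiply by $x_p\cdots x_{p+j-1}$;*
- *decrease by $1$ the positions of the first $j$ active points;*
- *give the first $\min(j+1,N)$ active points the height $p+j-1$.*

*Then $F(S)=\Pi(F_0+\dots+F_M)$, where $\Pi=\Pi_{p,q}$.*

*Proof.* We start with an observation. Let $p\le p'\le q'\le q$. Consider a monomial symmetric in $x_{p'},\dots,x_{q'}$ times a bracket in which the points with heights in $[p',q'-1]$ have distinct heights.

$(*)$ *Raising all of these points to height $q'$ does not change the image under $\Pi$.*

Indeed, raise the highest of them step by step to $q'$, then the next highest, and so on. When a point moves from height $r$ to $r+1$, it is the only point of height $r$. By Lemma 3(a) this step is the operator $\pi_r$, and $\Pi\pi_r=\Pi$.

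Form $G$ from $F(S)$ by giving the $i$-th active point the height $\min(p+i-1,q)$. Since $F(S)$ is symmetric in $x_p,\dots,x_q$, the observation gives $F(S)=\Pi F(S)=\Pi G$.

Apply (4) to the first active point of $G$. In the term where it moves left, apply (4) to the second active point. Continue through the $M$-th. This gives $G=G_0+\dots+G_M$, where $G_j$ has the extra factor $x_p\cdots x_{p+j-1}$ and:

- the first $j$ active points have moved left, at heights $p,\dots,p+j-1$;
- the next active point, if there is one, has height $p+j-1$;
- the remaining points are as in $G$.

For $j=M<N$ the second item holds because $p+M-1=q$.

Apply $(*)$ to $G_j$ on each of the intervals $[p,p+j-1]$ and $[p+j,q]$ that is nonempty. This gives $\Pi G_j=\Pi F_j$. ∎

## 4. Proof of Theorem 2

Let $S$ be admissible. The bracket in $F(S)$ is homogeneous of degree $D=\sum a_i-\sum\mu_j$, so it vanishes if $D<0$. We use induction on $(D,b_1,\dots,b_n)\in\mathbb Z_{\ge0}^{n+1}$ in lexicographic order. By (3) we may assume that no three points coincide.

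Suppose first that all heights are $0$. The bracket is then the sum of $\theta(w)$ over those $w$ with $a_i=\mu_{w(i)}$ for all $i$. This sum is empty unless $a_i=\mu_i$ for all $i$. In that case it is the product of the commuting $t_i$ with $a_i=a_{i+1}$. Since $x^\gamma=\kappa_\gamma$, the element $F(S)$ is positive.

From now on assume $b_n>0$.

### Step 1. Choosing the active points

Call an index $i$ *blocked* if
$$a_{i+1}=a_i,\qquad\text{or}\qquad P_{i-1}=P_i\ \text{ and }\ a_{i+1}=a_{i+2}=a_i-1 .$$
Let $e$ be the least unblocked index with $b_e>0$. It exists because $n$ is unblocked.

Put $q=b_e$, and let $p\ge1$ be least with $\gamma_p=\gamma_q$. Then $d(p-1)\ge1$. Let $m$ be the number of points of height less than $p$. The active points will be $P_{m+1},\dots,P_e$. Put $N=e-m$ and $a=a_{m+1}$.

Every $i$ with $m<i<e$ is blocked. If such an $i$ is a jump, then $p\le b_i<q$, so $d(b_i)=0$. By (A1) and (A3), every $i$ with $m<i<e$ therefore has one of two types:

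- Type I: $P_i=P_{i+1}$.
- Type II: $P_{i-1}=P_i$, $\ a_{i+1}=a_{i+2}=a_i-1$ and $b_{i+1}\le b_i+1$.

The index $m+1$ cannot have type II, since $P_m\neq P_{m+1}$. Two consecutive indices cannot both have type I. If $i$ has type II, then $a_{i+1}=a_{i+2}$, so $i+1$ is blocked, is less than $e$, and has type I.

Hence either $N=1$, or the types read I, II, I, …, I. In the second case the active points form pairs of equal points, in positions $a,a-1,a-2,\dots$, and the heights of consecutive pairs differ by at most $1$.

If the pairs do not all have height $q$, raise the last of the lowest pairs by one. By Lemma 3(b) this does not change $F(S)$, and consecutive heights still differ by at most $1$. Repeat until all active points have height $q$.

The resulting state is still admissible. The only hypothesis that can have become true is that of (A3) at $i=m$. This requires that originally $b_{m+1}=b_m+1$. Then $b_m=p-1$, and $d(p-1)\ge1$ as required.

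We keep the name $S$ for this state. Lemma 4 now applies to it. Since $e$ is unblocked, we also have the following, whenever the points mentioned exist:
$$a_{e+1}<a_e,\qquad a_{m+3}<a,\qquad\text{and}\qquad a_{e+2}<a_e-1\ \text{ if }N\ge2. \tag{5}$$

### Step 2. The recursion

Call $S$ *exceptional* if $N\ge2$, $P_m=(a,p-1)$ and $d(p-1)=1$. This forces $p\ge2$. In that case put $c=p$ if $b_{m-1}=p-1$, and $c=p-1$ otherwise.

We use the following *children* of $S$.

| Child | Points replaced | New points | Factor multiplying $x^\gamma$ |
|---|---|---|---|
| $S_{\rm down}$ | $P_{m+1}$ | $(a,\,p-1)$ | $1$ |
| $S_{\rm left}$ | $P_i$ for $m<i\le e$ | $(a_i-1,\ p+N-1)$ | $x_p\cdots x_{p+N-1}$ |
| $S_{\rm split}$ | $P_{m+1},P_{m+2}$ | $(a,p),\ (a-1,p)$ | $x_p$ |
| $S_{\rm ex}$ | $P_m,P_{m+1},P_{m+2}$ | $(a,c),\ (a,c),\ (a-1,p)$ | $x_p$ |

The child $S_{\rm left}$ is used only if $p+N-1\le q$; otherwise read $F(S_{\rm left})=0$. The child $S_{\rm split}$ is used only if $N\ge2$ and $S$ is not exceptional. The child $S_{\rm ex}$ is used only if $S$ is exceptional.

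In Lemma 4 we have $F_0=F(S_{\rm down})$, and $F_N=F(S_{\rm left})$ when $M=N$. So **if $N=1$**, then
$$F(S)=\Pi\big(F(S_{\rm down})+F(S_{\rm left})\big). \tag{6}$$

Now let $N\ge2$. In a term $F_j$ with $2\le j<N$, consider the $(j+1)$-st active point. Both points of the preceding pair have moved left into its position, and all three have height $p+j-1$. So $F_j=0$ by (3), and
$$F(S)=\Pi\big(F_0+F_1+F(S_{\rm left})\big). \tag{7}$$

**Suppose $N\ge2$ and $S$ is not exceptional.** The term $F_1$ is $F(S_{\rm split})$ with rows $m+1$ and $m+2$ exchanged. These two rows are equal in $F(S)$. Multiplying (7) by $t_{m+1}$ and using (2), we get
$$F(S)=\tfrac12\,\Pi\big(F(S_{\rm down})+F(S_{\rm split})+F(S_{\rm left})\big)\,t_{m+1}. \tag{8}$$

**Suppose $S$ is exceptional.** Use the notation of Lemma 3 with $r=p-1$, and display rows $m,m+1,m+2$. Then $F_1=x^\gamma x_p[u',v,u]$, and $(*)$ gives $\Pi F_0=\Pi(x^\gamma[u',u',u])$. By (4) and Lemma 3(c),
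$$\Pi(F_0+F_1)=\Pi\big(x^\gamma[u',u,u]\big)=\Pi\big(x^\gamma x_p[u,u,v]\big)\,t_{m+1}.$$

If $c=p$, then $x^\gamma x_p[u,u,v]=F(S_{\rm ex})$. If $c=p-1$, then no undisplayed row has height $p-1$. Also $x^\gamma x_p$ is symmetric in $x_{p-1},x_p$, because $d(p-1)=1$. So Lemma 3(d) gives $x^\gamma x_p[u,u,v]=\pi_{p-1}F(S_{\rm ex})$. In both cases,
$$F(S)=\Pi\big(\pi_{p-1}^{\,p-c}F(S_{\rm ex})\,t_{m+1}+F(S_{\rm left})\big). \tag{9}$$

All operations in (6), (8) and (9) preserve positivity. Each child is a state, by (5) and $d(p-1)\ge1$.

Each child also precedes the original state, as it was before the raising in Step 1. For $S_{\rm down}$, the numbers $D,b_1,\dots,b_m$ are unchanged and $b_{m+1}$ has dropped below $p$. For the other children, $D$ has decreased.

It remains to check that the children are admissible.

### Step 3. The children are admissible

Fix a child and mark its data with primes. Let $\ell$ be the index of the last point replaced, and let $k=b'_\ell$ be its new height. For $S_{\rm down}$ we have $d'=d$ and $k=p-1$. For the other children,
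$$d'(p-1)=d(p-1)-1,\qquad d'(k)=d(k)+1,$$
and $d'=d$ elsewhere. In every case $d'(k)\ge1$.

Let $i$ be a jump of the child.

**Case $i=\ell$.** Since $d'(k)\ge1$, only (A2) could fail. Its hypothesis is false. For $S_{\rm down}$, and for $S_{\rm left}$ with $N\ge2$, this follows from (5). In the remaining cases $P'_{\ell-1}\ne P'_\ell$.

**Case $i>\ell$.** Then $i$ is a jump of $S$ and $d'(b_i)\ge d(b_i)$. A hypothesis can be new only if $i=\ell+1$ and $P'_\ell=P_{\ell+1}$. Then $b_i=k$ and the child is not $S_{\rm down}$, so $d'(b_i)=d(b_i)+1$. This gives (A3). Together with (A1) for $S$, it also gives (A2).

**Case $i<m$ and $b_i<p-1$.** Then $i$ is a jump of $S$. The data in (A1)–(A3) are unchanged, except that $a_{i+2}$ may have decreased. This cannot create the equality $a_{i+1}=a_{i+2}$, so no hypothesis is new.

At most one jump remains in each child.

- **$S_{\rm down}$, with $i=m$.** Only $b_{m+1}$ has changed, and it has decreased. No hypothesis is new.

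- **$S_{\rm left}$, with $i=m$.** Here $a'_{m+1}=a-1<a_m$, so only (A3) can apply. If it does, then $P_{m-1}=P_m$, $a_m=a$ and $p+N-1\ge b_m+2$. If $b_m<p-1$, then (A1) for $S$ gives $d'(b_m)=d(b_m)\ge1$. If $b_m=p-1$, then $N\ge2$, and (A2) for $S$ gives $d'(b_m)=d(b_m)-1\ge1$.

- **$S_{\rm split}$, with $i=m$.** Here $a'_{m+1}\ne a'_{m+2}$, so only (A1) can apply. It holds for $S$, so it could fail only if $P_m=(a,p-1)$ and $d(p-1)=1$. But $S$ is not exceptional.

- **$S_{\rm ex}$, with $i=m+1$ if $c=p-1$, and $i=m-1$ if $c=p$.** Here $b'_{i+1}=b'_i+1$, so (A3) does not apply. Neither (A1) nor (A2) applies, because $a'_{i+1}<a'_i$. This inequality is clear for $c=p-1$. For $c=p$, equality would give $P_{m-1}=P_m$. Then (A2) for $S$ at $m$ would give $d(p-1)\ge2$, which is false.

So every child is admissible. By induction and (6), (8), (9), the element $F(S)$ is positive. This proves Theorem 2, and hence Theorem 1. ∎

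## 5. Further consequences

Nothing in this section is needed for the proof.

**Schur positivity.** A state in which all heights equal $b\ge1$ has no jumps, so it is admissible. For $\gamma=0$ its immanants are symmetric in $x_1,\dots,x_b$, hence fixed by $\Pi_{1,b}$. This operator sends every key polynomial in these variables to a Schur polynomial. So Theorem 2 also reproves the Schur positivity of Temperley–Lieb immanants of all generalized Jacobi–Trudi matrices [RS2, NP].

**Products of flagged skew Schur polynomials.** Paten and Woodruff prove the next statement with the stronger assumption "$\lambda_i\ne\nu_i$ for all $i$" in place of (ii).

**Corollary 5.** *Let $\lambda/\sigma$ and $\nu/\rho$ be skew shapes, and let $b$ be a nondecreasing flag. Suppose that:*

- *(i) $\lambda_i\ge\nu_{i+1}$ and $\nu_i\ge\lambda_{i+1}$ for all $i$;*
- *(ii) there is no $i$ with $\lambda_i=\nu_i=\lambda_{i+1}=\nu_{i+1}$ and $b_{i+1}\ge b_i+2$.*

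*Then $s^b_{\lambda/\sigma}\,s^b_{\nu/\rho}$ is key positive.*

*Proof.* By [W], $s^b_{\lambda/\sigma}=\det\big(h_{\lambda_i-i-\sigma_j+j}(x_1,\dots,x_{b_i})\big)$. Let $\mu$ be the decreasing rearrangement of all the numbers $\sigma_j-j$ and $\rho_j-j$. Take the state with $\gamma=0$ and points
$$(\max(\lambda_i,\nu_i)-i,\ b_i),\quad(\min(\lambda_i,\nu_i)-i,\ b_i)\qquad(i=1,2,\dots).$$
At a jump, (i) rules out the hypotheses of (A1) and (A2), and (ii) rules out that of (A3). The product in question is a product of two complementary minors of the resulting matrix. Every such product is a sum of Temperley–Lieb immanants [RS1, Proposition 4.3], so Theorem 2 applies. ∎

**None of (A1)–(A3) can be dropped.** Take $n=2$ and $\mu=(1,0)$. Doubling every row and column of a $2\times2$ matrix of determinant $\Delta$ gives a matrix with bracket $\Delta^2t_1t_3$, as one sees by row reduction using (3). Each example below violates exactly one condition.

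- (A1): The points $(1,1),(1,2)$ with $\gamma=0$ give the determinant $x_2=\kappa_{01}-\kappa_{10}$.
- (A2): Doubling this matrix and taking $\gamma=(1)$ gives $x_1x_2^2=\kappa_{12}-\kappa_{21}$.
- (A3): Doubling the matrix of the points $(2,2),(1,4)$, with $\gamma=0$, gives
$$\kappa_{0101}^2=\kappa_{0202}+\kappa_{0211}+\kappa_{1102}+\kappa_{1111}-\kappa_{1201}.$$
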